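\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\def\ex{\mathrm{ex}}
\def\inn{\mathrm{in}}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}

\begin{document}
\title{A counterexample to the Pikhurko--Sousa conjecture on decomposition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi(n,H)$ be the least number of parts that suffices to split the edge set of any $n$-vertex graph into copies of $H$ and single edges. Pikhurko and Sousa (2007) conjectured that $\phi(n,H)=\ex(n,H)$ whenever $\chi(H)\ge3$ and $n$ is large. Hou, Qiu and Liu proved this for odd cycles meeting in one vertex. We show that the conjecture is false. For all $r\ge3$ and $g\ge1$ there is a graph $H$ with $\chi(H)=r+1$ such that $\phi(n,H)\ge\ex(n,H)+g$ for every large $n$ divisible by $2r$. We also extend the theorem of Hou, Qiu and Liu to every non-bipartite graph of minimum degree two that has an induced path of four vertices of degree two.
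\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $v(G)$, $e(G)$, $\delta(G)$ and $\chi(G)$ for the order, size, minimum degree and chromatic number of $G$, and $gG$ for the union of $g$ disjoint copies of $G$. We put $[r]=\{1,\dots,r\}$ and denote the $r$-partite Tur\'an graph on $n$ vertices by $T_{n,r}$. A graph is {\it $j$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $j$. Colorings need not be proper unless we say so.

A {\it partitioned graph} is a graph $F$ whose vertex set is divided into $r$ parts, possibly empty. Its subgraphs inherit the partition. An edge is {\it inner} if its ends lie in one part and {\it crossing} otherwise. The inner edges form a spanning subgraph $F^{\inn}$. Neighbors and degrees in $F^{\inn}$ are called {\it inner neighbors} and {\it in-degrees}.

The Tur\'an number $\ex(n,H)$ is the maximum size of an $H$-free graph of order $n$. Let $H_{s,t}$ be formed by $s$ triangles and $t$ longer odd cycles which share one vertex and are otherwise disjoint. Erd\H{o}s, F\"uredi, Gould and Gunderson~\cite{EFGG} found $\ex(n,H_{s,0})$ for large $n$. Hou, Qiu and Liu~\cite{HQL} showed that $\ex(n,H_{s,t})=e(T_{n,2})+(s+t-1)^2$ for $t\ge1$ and large $n$, and described the extremal graphs.

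Let $\phi(G,H)$ be the minimum number of parts in a partition of $E(G)$ into copies of $H$ and single edges. If $\nu_H(G)$ is the maximum number of edge-disjoint copies of $H$ in $G$, then
$$\phi(G,H)=e(G)-(e(H)-1)\nu_H(G).$$
The {\it decomposition number} $\phi(n,H)$ is the maximum of $\phi(G,H)$ over graphs $G$ of order $n$, so $\phi(n,H)\ge\ex(n,H)$. Equality was proved for triangles by Erd\H{o}s, Goodman and P\'osa~\cite{EGP} and for larger cliques by Bollob\'as~\cite{Bol}. Pikhurko and Sousa made the following conjecture.

\begin{conj}[\cite{PS}]\label{conj}
If $\chi(H)\ge3$, then $\phi(n,H)=\ex(n,H)$ for all sufficiently large $n$.
\end{conj}

They proved it up to an error of $o(n^2)$. Allen, B\"ottcher and Person~\cite{ABP} reduced the error to a constant times the Tur\'an number of the decomposition family of $H$. The exact statement is known for edge-critical graphs (\"Ozkahya and Person~\cite{OP}), for $H_{s,0}$ (Liu and Sousa~\cite{LS}), for equal cliques sharing a vertex (Hou, Qiu and Liu~\cite{HQLfan}), and in the following case.

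\begin{thm}[\cite{HQL}]\label{thm:HQL}
For $s\ge0$, $t\ge1$ and large $n$, we have $\phi(n,H_{s,t})=\ex(n,H_{s,t})$, and only the extremal $H_{s,t}$-free graphs attain this value.
\end{thm}

Our main result disproves Conjecture~\ref{conj} for every chromatic number at least four.

\begin{thm}\label{thm:main}
For all integers $r\ge3$ and $g\ge1$ there is a graph $H$ with $\chi(H)=r+1$ such that
$$\phi(n,H)\ge\ex(n,H)+g$$
for all sufficiently large $n$ divisible by $2r$.
\end{thm}

We do not settle the conjecture for $\chi(H)=3$. Our second result confirms it for a class that contains every $H_{s,t}$ with $t\ge1$. It implies Theorem~\ref{thm:HQL}, and its proof does not need the value of the Tur\'an number.

\begin{thm}\label{thm:pos}
Let $\chi(H)\ge3$ and $\delta(H)=2$, and suppose that $H$ has an induced path on four vertices, each of degree two in $H$. Then $\phi(n,H)=\ex(n,H)$ for all sufficiently large $n$, and only the extremal $H$-free graphs attain this value.
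\end{thm}

The counterexample has two ingredients. The first is a graph $\Gamma$ in which any two copies of $H$ share an edge, although $e(H)$ edges are needed to meet all copies. It adapts the cyclic construction of $k$-uniform intersecting families with covering number $k$ due to Frankl, Ota and Tokushige~\cite{FOT}. The second is a subgraph $J$ of $H$ which forces nearly extremal graphs to contain almost all of $\Gamma$. It encodes a description of $\Gamma$ by means of Cook's theorem~\cite{Cook}, coloring gadgets in the style of~\cite{GJS}, and the universal graphs of Kannan, Naor and Rudich~\cite{KNR}. There is no circularity, because $\Gamma$ is defined first and has room for every small $J$. Computation has also been encoded in hypergraph Tur\'an problems by Li and Liu~\cite{LL}.

Section 2 contains the constructions and the lemmas about them. Theorem~\ref{thm:main} is proved in Section 3 and Theorem~\ref{thm:pos} in Section 4.

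\section{Lemmas}

We use the stability lemma of \"Ozkahya and Person. It applies in particular to $H$-free graphs, for which $\phi(G,H)=e(G)$.

\begin{lem}[\cite{OP}; see also \cite{ABP}]\label{lem:stab}
Let $\chi(H)=r+1\ge3$ and $H\ne K_{r+1}$. If $G$ has order $n\to\infty$ and $\phi(G,H)\ge e(T_{n,r})$, then a maximum $r$-cut of $G$ has parts of size $n/r+o(n)$ and $o(n^2)$ inner edges.
\end{lem}

In this situation only $o(n^2)$ crossing pairs are non-edges, and every vertex has at least as many neighbors in each other part as in its own. If also $\delta(G)\ge(1-1/r-o(1))n$, it follows that
\begin{itemize}
\item[(S)] every vertex has at least $n/(3r)$ neighbors in each other part, and a vertex of in-degree $x$ has at most $x+o(n)$ non-neighbors in the other parts.
\end{itemize}

Until the end of Section 3, fix $r\ge3$ and $g\ge1$, and put
$$\alpha=20r,\qquad a=100r^2,\qquad L=5ra^3,\qquad d=\alpha L+5ra^2,$$
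$$w=(r+1)d+1,\qquad \eta=\frac1{4r^2d}.$$
Let $\Theta$ be the complete rooted tree of depth three in which every non-leaf has $d+1$ children. Choose an even integer $\Delta$, then an integer $c_0$, and then a prime $p$, each sufficiently large in terms of everything before it. Put
$$\mu=rdc_0+\Delta+2,\qquad D=\frac{p^3-1}2,\qquad \lambda=\frac{p^{15}-1}{2D},\qquad b=a\lambda.$$
In this section, implicit constants do not depend on $p$. Let $\FF$ be the field of order $p^{15}$, identified additively with $\ZZ_p^{15}$.

\medskip
\noindent{\bf The graph $\Gamma$.} We first build a graph $S$. Each of its vertices has a color in $[r]$, a sign $+$ or $-$, and a level $1$, $2$ or $3$.

{\it Level 3: roots.} Number the triples $(c,s,\sigma)\in[r]\times\{+,-\}\times[20]$ from $1$ to $40r$. For the $i$th triple take a cycle of length $3p$. Attach to its vertices pendant paths with $0$, $i$ and $L-3-i$ new vertices, repeating this pattern around the cycle. Each of the $p$ periods, with its pendant paths, is a {\it cluster} of $L$ vertices. Denote the clusters in cyclic order by $P(c,s,\sigma,x)$, $x\in\ZZ_p$, and give their vertices color $c$ and sign $s$.

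Let $\Lambda$ be the disjoint union of these $40r$ graphs. The members of $P=V(\Lambda)$ are the {\it roots}. The edges of $\Lambda$ are auxiliary and will not be edges of $S$. Every automorphism of $\Lambda$ maps each component to itself and rotates it by a whole number of clusters. For $j\in\FF$, let $x\mapsto x+j$ be the automorphism which rotates the component $(c,s,\sigma)$ by $j_\sigma$ if $\sigma\le15$ and fixes it otherwise.

{\it Level 2.} For every edge of $\Lambda$ take $2\Delta$ {\it markers}, with the color of its ends and the opposite sign. Take also $m$ {\it free} vertices of each color, with sign $+$, where $m=O(p^{3/2})$ is specified below. These vertices form a set $Q$. Define a graph $K$ on $P\cup Q$ by joining each marker to the two ends of its edge, and joining any two vertices of different colors which are not both roots.

{\it Level 1: pins.} We now add vertices called {\it pins} and give edges {\it kinds} in $\ZZ_a$. An edge $e$ of $K$ has kind $1$ if it meets $P$ and kind $2$ otherwise. For each $e\in E(K)$ add the following.
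\begin{itemize}
\item For each end $q\in Q$ of $e$, add pins $y_{i,f}$ $(i\in[2r],\ f\in\ZZ_a)$, said to be {\it attached} to $q$. The pin $y_{i,f}$ has color $\lceil i/2\rceil$ and sign opposite to that of $q$. It is joined to $q$ by an edge of kind $f$.
\item Add a complete bipartite graph between $4ra^2$ new pins of sign $+$ and $4ra^2$ new pins of sign $-$, all of color $1$. Assign kinds to its edges so that each kind contains a Hamilton cycle. Join each attached pin created for $e$ to $a$ of these pins of the opposite sign, by one edge of each kind, using none of them twice.
\end{itemize}

Split the edges defined so far into {\it cores}. For given $e$ and $q$, the edges $qy_{i,f}$ split into the stars $\{qy_{i,f+i}:i\in[2r]\}$, $f\in\ZZ_a$. One core consists of $e$, the star with $f=2$ at one end in $Q$, and the star with $f=2r+2$ at the other end if that end is also in $Q$. Each remaining star is a core, and so is each edge between two pins. A core has between $1$ and $4r$ pins and at most $4r+1$ edges, all of different kinds. A core containing an edge of $K$ has no edge of kind $0$.

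A pin is specified by two vertices of $K$ and one of boundedly many positions. Since $v(K)<(p-1)^2$, writing these data in base $p-1$ gives the pins distinct {\it codes} $\kappa(y)\in(\ZZ_p\setminus\{0\})^5$. For a pin $y$, let $x=(0,\kappa(y))\in\FF\times\ZZ_p^5=\ZZ_p^{20}$, and let $s$ be the sign opposite to that of $y$. Join $y$ to all vertices of the $\alpha$ clusters $P(c,s,\sigma,x_\sigma)$ with $c\in[r]$ and $\sigma\in[20]$. This completes $S$.

Next we choose edge-disjoint subgraphs of $S$ called {\it rows}. Each row has $a$ edges, one of each kind. Edges between pins and roots receive their kinds when they are put into a row.
\begin{itemize}
\item[(i)] Extend each core to a row by edges from its pins to roots, so that each of its pins has an edge to each of its clusters. There is room for this because $4r+1+4r\alpha\le a$.
\item[(ii)] For each pin $y$, number its clusters by $\ZZ_\alpha$, and note that $\alpha$ divides $a$. For each $i\in\ZZ_a$ form a star at $y$ whose edge of kind $f$ goes to cluster $i+f$ modulo $\alpha$.
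\item[(iii)] At some pins, form one more such star.
\end{itemize}
A pin lies in at most $5ra^2$ rows, so the clusters are large enough to keep the rows edge-disjoint.

The number of pins and the number of rows of types (i) and (ii) both have order $(m+p)^2$. The latter grows by $O(m+p)$ when $m$ grows by one. Take the largest $m$ for which it is at most $D$, and use (iii) to obtain exactly $D$ rows. Then $m$ has order $p^{3/2}$.

For $f\in\ZZ_a$ let $C_f$ consist of all edges of kind $f$. For a subgraph $J$ of $K$, obtain $C_J$ from $C_0$ by replacing, in the row of each $e\in E(J)$, the edge of kind $0$ by $e$. This removes only edges between pins and roots in rows of type (i). The graphs $C_f$ and $C_J$ are called {\it columns}. The construction gives the following.

\begin{obs}\label{obs}
Each column contains all vertices of $S-P$ and exactly one edge of each row. If $R$ is a row or a column, then $R-P$ is connected, each pin of $R$ has a neighbor in $R$ in each of its clusters, and each vertex of $Q$ in $R$ is adjacent in $R$ to at least two attached pins of each color.
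\end{obs}

To form $\Gamma$, start with the independent set $P$. For each $j\in\FF$ add $b$ disjoint copies of $S-P$, called the {\it sheets at site $j$}. In such a sheet, join the copy of $v$ to $x+j$ whenever $x\in P$ and $vx\in E(S)$, and regard these edges as belonging to the sheet. Thus the sheets partition $E(\Gamma)$. A copy of a pin $y$ at site $j$ has {\it address} $(j,\kappa(y))\in\ZZ_p^{20}$, which lists the positions of the clusters adjacent to it.

Partition $\Gamma$ by color. Inner edges join opposite signs, and pins have degree at most $d$. A vertex of level $2$ has either no inner neighbors of level at least $2$ or exactly two, which are the ends of an edge of $\Lambda$. Call an inner neighbor of $z$ an {\it upper neighbor} if its level is at least that of $z$. Every vertex has at most $d$ upper neighbors. Hence $\Gamma^{\inn}$ is $d$-degenerate, and
\begin{equation}\label{eq:level}
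\text{a vertex with more than $d$ inner neighbors of level $\ge i$ has level $>i$.}
\end{equation}

\medskip
\noindent{\bf The graphs $G_n$.} Let $Z=V(g\Gamma)$ and $M=\Delta|Z|^2$. A vertex of $Z$ is specified by boundedly many integers of size $p^{O(1)}$. So we can encode the pairs $(z,i)\in Z\times[M]$ by binary words of one common length $O(\log p)$. Given $p$ and $m$, the validity of a word, colors, levels, adjacency and upper neighbors can all be computed in time polynomial in $\log p$. Rows and kinds play no part in these computations.

For $0\le j\le3$ let $B_j$ be the bipartite graph on two copies of $\ZZ_{\Delta+j}$ in which $x$ is joined to $x'$ when $x'-x\in\{1,\dots,\Delta\}$. Suppose that $(z,i)$ has the word $\omega_1\omega_2\cdots$. Arrange copies of $B_2,B_3,B_{\omega_1},B_{\omega_2},\dots$ in a circle and delete one edge from each. Restore $\Delta$-regularity with one edge between each two consecutive blocks, respecting the bipartition. The result is the {\it tag} $T(z,i)$.

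The added edges are exactly those in no $4$-cycle. So tags are pairwise non-isomorphic, and in polynomial time one can decide whether a graph is a tag and recover $(z,i)$. Let $\ell$ be the largest order of a tag. It has order of magnitude $\log p$.

For large $n$ divisible by $2r$, define $G_n$ with $r$ parts of size $n/r$ as follows. Place $g\Gamma$ according to its colors. Place each tag $T(z,i)$ on new vertices in the part of $z$, and join one of its vertices to $z$. Since $L$ and $b$ are even, an even number of vertices remain in each part. Cover them by disjoint copies of $B_0$ and $B_1$. Finally, add all crossing pairs that are not contained in $Z$. Then $G_n[Z]=g\Gamma$. If $\pi$ is the number of differently colored pairs in $Z$, then $e(G_n)=\xi(n)$, where for every $n$ we put
$$\xi(n)=e(T_{n,r})-\pi+g\,e(\Gamma)+\frac\Delta2(n-|Z|)+M|Z|.$$

\begin{lem}\label{lem:G}
The graph $G_n^{\inn}$ is bipartite and $\Delta$-degenerate, and has the following properties.

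(a) A vertex with degree at least $\Delta+2$, or with two neighbors in $Z$, lies in $Z$.

(b) There is no $K_{d+1,\Delta+2}$.

(c) There is no copy of $\Theta$ each of whose leaves has a neighbor of degree at least $\Delta+2$ outside the copy.
\end{lem}
\begin{proof}
The first assertion and (a) are immediate. By (a), a copy of $K_{d+1,\Delta+2}$ would lie in $Z$, but $\Gamma^{\inn}$ is $d$-degenerate. In (c), each vertex of the copy is joined to $Z$ by two edge-disjoint paths, so it lies in $Z$. By~(\ref{eq:level}), the top vertex of the copy would have level at least $4$.
\end{proof}

\medskip
\noindent{\bf Admissible graphs.} We now list local properties of $G_n$ which force a copy of $g\Gamma$. Call a connected graph {\it small} if it has at most $\ell$ vertices and maximum degree at most $\Delta$. Let $F$ be a partitioned graph. A vertex is {\it light} if it lies in a small component after the deletion of at most one edge from $F^{\inn}$. Otherwise it is {\it heavy}.

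A {\it hook} is a pair $(T,e)$, where $T$ is a small $\Delta$-regular subgraph of $F^{\inn}$ and $e\notin E(T)$ is an inner edge meeting $V(T)$. If $T\cong T(z,i)$ and $e$ has an end $v\notin V(T)$, then the hook has {\it type} $(z,i)$ and $v$ is {\it named} $z$.

Let $W_1$ be the set of heavy vertices. Let $W_{i+1}$ consist of the vertices of $W_i$ that have more than $d$ inner neighbors in $W_i$ or have a name of level greater than $i$. We call $F$ {\it admissible} if the following hold.
\begin{itemize}
\item[(A1)] Every subgraph of $F^{\inn}$ on at most $\ell^3$ vertices is bipartite and $\Delta$-degenerate.
\item[(A2)] Every hook has a type, and different hooks have different types.
\item[(A3)] Let $v,v'$ be named $z,z'$. Then $v=v'$ if and only if $z=z'$. They lie in the same part if and only if $z,z'$ have the same color. They are adjacent only if $zz'\in E(g\Gamma)$.
\item[(A4)] $W_4=\emptyset$.
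\item[(A5)] There is no inner edge $uv$ such that $v$ has a name $z$ of some level $i$, $u\in W_i$, and every upper neighbor of $z$ is the name of a vertex other than $u$.
\end{itemize}

\begin{lem}\label{lem:local}
Every subgraph of $G_n$ is admissible. Every non-admissible graph has a non-admissible subgraph on at most $\ell^3$ vertices of one of the following forms:

(a) an odd cycle in one part;

(b) a bipartite $(\Delta+1)$-degenerate graph in one part;

(c) two bipartite $\Delta$-degenerate graphs in different parts, with at most one edge between them.
\end{lem}
\begin{proof}
A regular bipartite graph of degree $\Delta$ has no bridge, and $\Gamma^{\inn}$ is $d$-degenerate. So the hooks of $G_n$ are just the tags with their edges to $Z$, and the only vertex named $z$ is $z$ itself. Vertices outside $Z$ are light. By~(\ref{eq:level}) and induction, all vertices of $W_i$ have level at least $i$. Hence $G_n$ satisfies (A1)--(A4). In (A5) the vertex $u$ would itself be an upper neighbor of $z$, so (A5) holds too. Hooks, names, heaviness and membership in $W_i$ persist in supergraphs, and so does every violation. Thus all subgraphs of $G_n$ are admissible.

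Now let $F$ be non-admissible. A minimal violation of (A1) has form (a) or (b), so assume that (A1) holds. A vertex whose component is not small lies in a non-small tree with at most $\ell$ edges. For a heavy vertex $v$, take such a tree $T$ in $F^{\inn}$ and, for each $e\in E(T)$, another in $F^{\inn}-e$. Then $v$ is heavy in their union. So membership in $W_i$, for $i\le4$, is witnessed by $O(\ell^2)$ vertices in one part.

A violation of (A2) or (A3) involves at most two hooks and one further edge. If (A2) and (A3) hold, then a violation of (A4) or (A5) is witnessed by $O(\ell^2)$ vertices in one part. By (A1), all these witnesses have form (b) or (c).
\end{proof}

\begin{lem}\label{lem:count}
Let $F$ be admissible of order $n$, and let $e(F)\ge\xi(n)-x$ with $0\le x\le g\,e(\Gamma)$. Then $F$ contains a graph obtained from $g\Gamma$ by deleting at most $x$ edges.
\end{lem}
\begin{proof}
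Cover the light vertices by small components $X_1,X_2,\dots$, where $X_j$ is a component of $F^{\inn}-e_j$ and the edge $e_j$ may be absent. All vertices of $X_j$ are light. We may assume that $Y_j=V(X_j)\setminus\bigcup_{i<j}V(X_i)$ is nonempty.

Charge each inner edge with a light end to the first $X_j$ that it meets. An edge charged to $X_j$ is either $e_j$ or an edge of $X_j[Y_j]$. Since $\Delta$ is even, at most $\Delta|Y_j|/2$ edges are charged to $X_j$, unless $X_j[Y_j]$ is $\Delta$-regular and $e_j$ is charged to $X_j$. In that case $Y_j=V(X_j)$, there is one extra edge, and $(X_j,e_j)$ is a hook. Let $h$ be the number of hooks arising in this way. Their edges $e_j$ are distinct, and
\begin{equation}\label{eq:count}
e(F^{\inn})\le\frac\Delta2(n-|W_1|)+h+e(F^{\inn}[W_1]).
\end{equation}

Give the vertices of $W_i\setminus W_{i+1}$ {\it rank} $i$. By (A4) every heavy vertex has a rank, and it has at most $d$ inner neighbors of equal or greater rank. Hence $e(F^{\inn}[W_1])\le d|W_1|$, and so $e(F)\le e(T_{n,r})+\Delta n/2+h$. This gives
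$$h\ge M|Z|-\pi-\Delta|Z|/2.$$
By (A2), we have $h\le M|Z|$, and each $z\in Z$ occurs in the types of at least $M-\pi-\Delta|Z|/2\ge\Delta+2$ of these hooks. By (A3), exactly one vertex is named $z$. It has in-degree at least $\Delta+2$, so it is heavy, and its rank is at least the level of $z$. The set $Z'$ of named vertices has size $|Z|$ and contains exactly $\pi$ crossing pairs.

Consider an inner edge in $W_1$ that is not contained in $Z'$. By (A5), it cannot have a named end whose rank is smaller than that of its unnamed end. So it can be charged to an unnamed end whose rank is at most that of the other end. There are therefore at most $d|W_1\setminus Z'|$ such edges. Now~(\ref{eq:count}) yields
$$e(F)\le e(T_{n,r})-\pi+e(F[Z'])+\frac\Delta2(n-|Z|)+M|Z|.$$
Thus $e(F[Z'])\ge g\,e(\Gamma)-x$. By (A3), the names embed $F[Z']$ in $g\Gamma$.
\end{proof}

\medskip
\noindent{\bf The graph $J$.} Let $\mathcal N$ be the family of $3$-colorable graphs on at most $c_0$ vertices that are contained in no $G_n^{\inn}$. It includes the odd cycles of length at most $c_0$.

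Following~\cite{KNR}, let $U^*$ have as vertices the triples $(i,s,I)$, where $i\in[\ell^3]$, $s$ is a sign, $I\subseteq[i-1]$ and $|I|\le\Delta+1$. Join $(i,s,I)$ to $(i',s',I')$ if $s\ne s'$ and either $i\in I'$ or $i'\in I$. Every bipartite $(\Delta+1)$-degenerate graph on at most $\ell^3$ vertices is an induced subgraph of $U^*$: take a degeneracy order and record the index, side and earlier neighbors of each vertex. If the graph is $\Delta$-degenerate, then any prescribed vertex can be moved to the front and sent to $o=(1,+,\emptyset)$.

Let $U_0$ be the disjoint union of the members of $\mathcal N$, the odd cycles of length at most $\ell^3$, and four copies of $U^*$, with one added edge joining the vertices $o$ of the last two copies. Let $U$ be the disjoint union of the three graphs below. Its vertex set is divided into {\it cells}. In a graph of the form $\mu N$, the $\mu$ copies of a vertex of $N$ form a cell.
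\begin{itemize}
\item $U_1$ consists of the roots, the markers, and the edges of $K$ that join a root to a marker of opposite sign. Its cells are determined by level, color and sign.
\item $U_2$ consists of $K_{w,\mu}$, whose two sides are cells, and of $\mu N$ for each $N\in\mathcal N$.
\item $U_3$ consists of $U_0$, whose vertices are singleton cells, together with $r-1$ {\it guards} for each $u\in V(U_0)$. A guard is a new copy of $\mu\Theta$ with all leaves joined to $u$.
\end{itemize}

A coloring of $U$ will mean a map to $[r]$ that is constant on cells. A vertex of $U_0$ is {\it guarded} if, for every color other than its own, one of its guards is entirely of that color. A coloring is {\it accepted} if at least one of the following holds.
\begin{itemize}
\item[(M1)] The roots and markers have the colors they have in $S$.
\item[(M2)] In $U_2$, either $K_{w,\mu}$ or some $\mu N$ is monochromatic.
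\item[(M3)] The subgraph of $U_0$ induced by the guarded vertices, partitioned by color, is non-admissible or contains a monochromatic member of $\mathcal N$.
\end{itemize}

\begin{lem}\label{lem:J}
There is a graph $J$, containing $U$ as an induced subgraph and having $(\log p)^{O(1)}$ vertices outside $U_1$, with the following properties.

(a) Each vertex outside $U$ has neighbors in at most one cell.

(b) Every accepted coloring extends to $J$ with no monochromatic edge outside $U$.

(c) For every embedding of $J$ in $G_n$, there are an accepted coloring and a numbering of the parts of $G_n$ such that fewer than $rd$ vertices of each cell are {\em misplaced}, that is, lie outside the part numbered by their color.
\end{lem}
\begin{proof}
The number of cells and the orders of $U_2$ and $U_3$ are $(\log p)^{O(1)}$. Given $p$, $m$ and the bounded list $\mathcal N$, acceptance can be verified nondeterministically in time $(\log p)^{O(1)}$. Indeed, heaviness can be tested in polynomial time, and to verify a violation of (A1)--(A5) we guess the subgraphs and hooks involved.

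By Cook's theorem~\cite{Cook}, such a computation is expressed by a 3-CNF formula of polynomial size with auxiliary variables. So there is a system of $(\log p)^{O(1)}$ variables with values in $[r]$, including one for each cell, and of $(\log p)^{O(1)}$ constraints
$$(x_1,x_2,x_3)\ne(c_1,c_2,c_3),$$
whose solutions restrict to exactly the accepted colorings.

We turn this system into a graph $J_0$. Start with a clique $K_r$, whose vertices define the colors $1,\dots,r$, and a vertex for each variable. Any new vertex can be confined to a list of colors by edges to this clique. To forbid precisely the event that $x$ has color $c$ and $x'$ has color $c'$, do the following. If $c\ne c'$, add a common neighbor of $x,x'$ with list $\{c,c'\}$. If $c=c'$, join $x$ to $x'$ by a path whose three internal vertices have lists $\{c,\beta\},\{\beta,\gamma\},\{\gamma,c\}$, where $c,\beta,\gamma$ are distinct.

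For each constraint add a vertex with list $\{1,2,3\}$, and for each $i\in[3]$ forbid it to have color $i$ while $x_i$ has color $c_i$. Finally, extend each cell variable to a $K_r$ by $r-1$ new {\it companions}. Up to permutations of the colors, the proper $r$-colorings of $J_0$ restrict to exactly the accepted colorings.

Obtain $J$ by blowing up each vertex of $J_0$ to an independent set of size $r(\Delta+2)$, adding $U$, and joining each cell completely to the sets replacing its companions. Then (a) and (b) hold.

Given an embedding in $G_n$, assign to each vertex of $J_0$ a part containing at least $\Delta+2$ of its copies. By Lemma~\ref{lem:G}(b), this is a proper coloring of $J_0$. The companions of a cell receive all $r-1$ parts other than that of its variable. By Lemma~\ref{lem:G}(b) again, each of these parts contains at most $d$ vertices of the cell. This proves (c).
\end{proof}

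Take a coloring that satisfies (M1) and is proper on $U_2\cup U_3$, and extend it by Lemma~\ref{lem:J}(b). Identify the vertices of $J$ outside $U_1$ with distinct free vertices of the same colors. This is possible since $m$ has order $p^{3/2}$. From now on $J$ is a subgraph of $K$.

\medskip
\noindent{\bf The graph $H$.} The nonzero $2D$-th powers in $\FF$ form a group of odd order $\lambda=1+p^3+p^6+p^9+p^{12}$. So its $2D$ cosets fall into $D$ pairs $\{A,-A\}$. Choose one coset from each pair, and index the chosen cosets as $A_\rho$ by the rows $\rho$.

For nonzero $\beta,\beta',\gamma\in\FF$, the equation $\beta x^{2D}-\beta'y^{2D}=\gamma$ has at least $|\FF|-(2D-1)^2|\FF|^{1/2}$ solutions \cite[Theorem 6.37]{LN}. This exceeds $4D$, and at most $4D$ solutions have $xy=0$. Therefore
\begin{equation}\label{eq:diff}
A_\rho-A_{\rho'}\supseteq\FF\setminus\{0\}\quad\text{for all rows }\rho,\rho'.
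\end{equation}

Let $H$ be the subgraph of $\Gamma$ consisting of the following {\it pieces}.
\begin{itemize}
\item For each row $\rho$ and each $j\in A_\rho$, take the copy of $\rho$ in the first sheet at site $j$.
\item Take one column in each sheet at site $0$. Use $C_J$ once, use $C_f$ exactly $a$ times for each $f\ne0$, and use $C_0$ in the remaining sheets, of which there are more than $b/2$.
\end{itemize}
Then $H$ contains $J$, and
$$k:=e(H)=aD\lambda+bD=a(|\FF|-1).$$
Translation by $i\in\FF$, followed by arbitrary permutations of the sheets at each site, is an automorphism of $\Gamma$. We call the image of $H$ under such a map a {\it standard copy with center $i$}.

\begin{lem}\label{lem:cover}
Any two standard copies share an edge. Every set of edges meeting all standard copies has size at least $k$.
\end{lem}
\begin{proof}
Two copies with the same center use $C_0$ in a common sheet. If the centers $i,i'$ differ, we may assume that $i'-i\in A_\rho$ for some $\rho$. The first copy then uses row $\rho$ in a sheet at site $i'$, and the second uses a column in that sheet. These share an edge.

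Let $X$ meet all standard copies, and let $x_j$ count its edges at site $j$. Say that a row is {\it blocked at $j$} if $X$ meets it in all $b$ sheets at $j$. Let $I$ be the set of sites with a blocked row. For $j\in I$, let $I_j$ be the union of the sets $j-A_\rho$ over the rows $\rho$ blocked at $j$. Rows are edge-disjoint and $b=a\lambda$, so $x_j\ge a|I_j|$.

Suppose that $i\notin\bigcup_{j\in I}I_j$. Then the rows of a standard copy with center $i$ can be placed so as to avoid $X$. If $x_i<a$, some kind $f$ does not occur among the edges of $X$ at site $i$. Placing copies of $C_f$ in the at most $a-1$ sheets at $i$ that meet $X$, we obtain a standard copy avoiding $X$. Hence $x_i\ge a$.

By~(\ref{eq:diff}), the sets $I_j$ intersect pairwise. So $\sum_{j\in I}|I_j|-|\bigcup_{j\in I}I_j|\ge|I|-1$, and
$$|X|\ge a\sum_{j\in I}|I_j|+a\Big(|\FF|-|I|-\Big|\bigcup_{j\in I}I_j\Big|\Big)\ge a(|\FF|-1)=k.$$
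\end{proof}

\begin{lem}\label{lem:rigid}
Every copy of $H$ in $G_n$ is a standard copy in one of the $g$ copies of $\Gamma$.
\end{lem}
\begin{proof}
Fix an embedding of $H$, and apply Lemma~\ref{lem:J}(c) to its restriction to $J$.

\medskip
\noindent{\bf Step 1.} {\it The coloring satisfies (M1).}

Under (M2), the correctly placed vertices would give a $K_{d+1,\Delta+2}$ or a member of $\mathcal N$ in $G_n^{\inn}$, which is impossible. Suppose that a guarded vertex $u$ is misplaced, and lies in part $c$. Its guard of color $c$ has at least $\mu-rd\,v(\Theta)\ge\Delta+2$ copies of $\Theta$ entirely in part $c$. Then $u$ has in-degree at least $\Delta+2$, contrary to Lemma~\ref{lem:G}(c). So no guarded vertex is misplaced. Now Lemma~\ref{lem:local} and the definition of $\mathcal N$ exclude (M3).

\medskip
\noindent{\bf Step 2.} {\it Roots go to roots and pins go to pins.}

Each root of $H$ is adjacent to at least $2\Delta$ markers of each color and of the opposite sign. Whichever part it lies in, its image has in-degree at least $2\Delta-rd\ge\Delta+2$, and so belongs to $Z$.

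Call a marker {\it sound} if neither it nor an end of its edge of $\Lambda$ is misplaced. The image of a sound marker lies in $Z$ by Lemma~\ref{lem:G}(a). It has more than $d$ neighbors in $Z$, since the marker is adjacent to more than $d$ roots. So it has level at least $2$.

Suppose that a root $x$ of sign $s$ is misplaced, and lies in part $c$. Choose an edge $x'x''$ of $\Lambda$ whose ends have color $c$ and sign $s$ and are not misplaced. This edge has more than $d$ sound markers. Their images are inner neighbors of the images of $x,x',x''$, which therefore have level $3$ by~(\ref{eq:level}). But a vertex of level at least $2$ has at most two inner neighbors of level $3$. Hence no root is misplaced.

Every edge of $\Lambda$ now has more than $d$ sound markers. By~(\ref{eq:level}), roots go to roots. Since the roots are independent, sound markers go to level $2$, and so edges of $\Lambda$ go to edges of $\Lambda$. The image of a pin is adjacent to at least $20$ roots in every part, so it lies in $Z$ and is a pin.

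The roots, sound markers and pins span a connected subgraph of $H$. Hence they all go into one copy of $\Gamma$, and the map on $P$ is an automorphism of $\Lambda$.

\medskip
\noindent{\bf Step 3.} {\it The copy is standard.}

Let this automorphism rotate the component $(c,s,\sigma)$ by $\theta(c,s,\sigma)$. Consider a pin of $H$ whose adjacent roots have sign $s$. By Observation~\ref{obs}, its image has the same sign, and coordinate $\sigma$ of its address increases by $\theta(c,s,\sigma)$ for every $c$. So $\theta^s=(\theta(c,s,\sigma))_{\sigma\in[20]}$ does not depend on $c$.

All pins of $S$ occur in each column. Hence translation by the last five coordinates of $\theta^s$ preserves the set of codes of pins of sign opposite to $s$. No code has a zero coordinate and $p$ is prime, so these five coordinates vanish. Also $H$ has adjacent pins of opposite signs, whose images must have the same site. Thus $\theta^+=\theta^-=(i,0)$ for some $i\in\FF$. So the roots are translated by $i$, and a copy of a pin at site $j$ goes to a copy of the same pin at site $i+j$.

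A copy of $q\in Q$ in $H$ is adjacent to two attached pins of each color. Its image therefore lies in $Z$, in the same copy of $\Gamma$. It is not a root, since all roots of that copy are occupied. Two copies of pins attached to $q$ have no common neighbor outside $P$ other than a copy of $q$. So the image is a copy of $q$.

By Observation~\ref{obs}, each piece now goes to the same row or column in a single sheet at the translated site. Columns use all vertices of their sheets, so they go to different sheets. The copy is standard.
\end{proof}

Call an accepted coloring {\it plain} if it colors $U_1$ by sign, with color $1$ for $+$ and color $2$ for $-$. It is then proper on $U_1$.

\begin{lem}\label{lem:color}
Every plain coloring extends to an $r$-coloring of $H$ with no monochromatic edge outside $U$. Each vertex of $H$ outside $U_0$ has at most one neighbor in $U_0$. Moreover, $\chi(H)=r+1$, and $H$ can be made $r$-colorable by deleting $w$ vertices.
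\end{lem}
\begin{proof}
Extend the coloring to $J$ by Lemma~\ref{lem:J}(b), and color the other vertices of level $2$ in $C_J$ arbitrarily. In any other piece, either all edges of $K$ meet $P$ or none does. In the first case give its vertices of level $2$ color $3$. In the second case give them the colors they have in $S$.

Color each pin by its sign, unless it is attached to a vertex of that color, in which case give it color $3$. Edges from pins to roots or to other pins join opposite signs, and attached pins are pairwise non-adjacent. So no new monochromatic edge arises.

The second assertion follows from Lemma~\ref{lem:J}(a), the definition of guards, and the fact that a pin has at most one neighbor of level $2$.

There is a plain coloring whose only monochromatic edges are those of $K_{w,\mu}$. So deleting an independent set of size $w$ makes $H$ $r$-colorable, and $\chi(H)\le r+1$. Finally, $G_n-Z$ contains a large complete $r$-partite graph and is $H$-free by Lemma~\ref{lem:rigid}. Hence $\chi(H)>r$.
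\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The graph $H$ is now fixed, and asymptotic notation refers to $n\to\infty$. It suffices to prove the following lemma.

\begin{lem}\label{lem:upper}
For all sufficiently large $n$, we have $\ex(n,H)\le\xi(n)-gk$.
\end{lem}

Indeed, Lemmas~\ref{lem:cover} and~\ref{lem:rigid} give $\nu_H(G_n)=g$. So for large $n$ divisible by $2r$,
$$\phi(n,H)\ge\phi(G_n,H)=\xi(n)-g(k-1)\ge\ex(n,H)+g.$$

\noindent{\it Proof of Lemma~\ref{lem:upper}.} Suppose that there are $H$-free graphs $F$ of arbitrarily large order $n$ with
$$e(F)>\xi(n)-gk=e(T_{n,r})+\Delta n/2-O(1).$$
Deleting a vertex of degree less than $\delta(T_{n,r})$ increases $e(F)-\xi(v(F))$ by at least one. This quantity is bounded on graphs of bounded order. So, after repeated deletions, we still have such graphs of arbitrarily large order $n$, now with $\delta(F)\ge\delta(T_{n,r})$.

Partition $F$ by a maximum $r$-cut $V_1,\dots,V_r$. Lemma~\ref{lem:stab} and (S) apply. Put $\varepsilon=1/(100r\,v(H))$, and let $B$ be the set of vertices of in-degree greater than $\varepsilon n$. Then $|B|=o(n)$. We shall show that $F$ is admissible.

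\begin{claim}\label{cl:ext}
Take a coloring of $H$ given by Lemma~\ref{lem:color}, and a set $Y\subseteq V(H)$ containing both ends of every monochromatic edge. There is no embedding of $H[Y]$ in $F$ that sends each color $c$ into $V_c$ and has the following property: for each $v\notin Y$, the images in $B$ of neighbors of $v$ have at least $n/(3r)$ common neighbors in the part given by the color of $v$.
\end{claim}

Otherwise, embed the remaining vertices one at a time in the appropriate sets $V_c\setminus B$. By (S), each embedded neighbor outside $B$ excludes at most $2\varepsilon n$ candidates. So a candidate always remains, and we obtain a copy of $H$ in $F$.

\begin{claim}\label{cl:B}
We have $|B|=O(1)$. Every vertex set $X$ of bounded size satisfies $e(F^{\inn}-X)\ge(\Delta/2-w)n$.
\end{claim}

Any $w$ vertices have only $o(n)$ common neighbors in some part. Otherwise, since only $o(n^2)$ crossing pairs are missing, their common neighborhood contains a complete $r$-partite graph with parts of size $v(H)$. Then $H\subseteq F$ by Lemma~\ref{lem:color}.

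Choose one vertex at random from each part. With probability $1-o(1)$, the chosen vertices have fewer than $w$ common neighbors in $X$. Writing $\beta_i(x)$ for the proportion of $V_i$ adjacent to $x$, we get
$$\sum_{x\in X}\prod_{i=1}^r\beta_i(x)\le w.$$
Each $x\in B$ contributes at least $\varepsilon^r$, so $|B|\le w\varepsilon^{-r}$. Since $\prod_i\beta_i\ge\sum_i\beta_i-(r-1)$, at most $((r-1)|X|+w)n/r+o(n)$ edges meet $X$. Also $F-X$ has at most
$$e(T_{n-|X|,r})=e(T_{n,r})-(r-1)|X|n/r+O(1)$$
crossing edges. The claim follows.

\begin{claim}\label{cl:tree}
If $A\subseteq V_i$ and $|A|\ge\eta n$, then $F[V_i\setminus B]$ contains a copy of $\Theta$ with all leaves in $A$. The copy can be chosen to avoid any given set of bounded size.
\end{claim}

No $F[V_c\setminus B]$ contains $\mu N$ with $N\in\mathcal N$. To see this, apply Claim~\ref{cl:ext} with $Y=V(\mu N)$ and a plain coloring that gives $\mu N$ color $c$ and is proper elsewhere. Hence there is a bounded set $X\supseteq B$ such that no $F[V_c\setminus X]$ contains a member of $\mathcal N$. Every subgraph of $F[V_c\setminus X]$ on at most $c_0$ vertices is then bipartite, and so is contained in some $G_{n'}^{\inn}$.

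Call a vertex of $F[V_c\setminus X]$ {\it big} if its degree in this graph is at least $\Delta+2$. Let $Y_1$ consist of the vertices of this graph that are big or have at least two big neighbors. Let $Y_{j+1}$ consist of the vertices of $Y_j$ with more than $d$ neighbors in $Y_j$. Membership in $Y_4$ would be witnessed by a subgraph of order bounded in terms of $\Delta$, hence at most $c_0$. By Lemma~\ref{lem:G}(a) and~(\ref{eq:level}), such a subgraph lies in no $G_{n'}^{\inn}$. So $Y_4=\emptyset$, and $Y_1$ spans at most $d|Y_1|$ edges. Consequently at most $d|V_c|$ edges of $F[V_c\setminus X]$ meet big vertices.

Let $F_0$ be the spanning subgraph of $F^{\inn}$ formed by the edges that meet neither $X$ nor a big vertex. It has maximum degree at most $\Delta+1$, and by Claim~\ref{cl:B} it has at least $(\Delta/2-w-d)n$ edges. Therefore
$$\sum_{v\in A}\deg_{F_0}(v)\ge(\eta\Delta-2w-2d-1)n\ge8v(\Theta)n.$$
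A random choice gives $A'\subseteq A$ such that at least $2v(\Theta)n$ edges of $F_0$ have exactly one end in $A'$. After deleting the given bounded set, the bipartite graph formed by these edges still has a subgraph of minimum degree at least $v(\Theta)$. Embed $\Theta$ greedily in it, with the leaves in $A'$. This proves the claim.

\begin{claim}\label{cl:N}
No part of $F$ contains a member of $\mathcal N$.
\end{claim}

Suppose that $N\in\mathcal N$ lies in $F[V_i]$, and identify it with its component of $U_0$. Give $N$ color $i$, and give the $r-1$ guards of each of its vertices the $r-1$ other colors. Complete this to a coloring of $U$ with no further monochromatic edge, coloring $U_1$ by sign. It is accepted by (M3), and so it is plain.

Let $Y$ consist of $N$ and its guards. Each vertex $u$ of $N$ has at least $n/(3r)\ge\eta n$ neighbors in every other part. By repeated use of Claim~\ref{cl:tree}, we embed all these guards disjointly in their parts, outside $B$, with the leaves of each guard of $u$ adjacent to $u$. This embeds $H[Y]$. By Lemma~\ref{lem:color}, a vertex outside $Y$ has at most one neighbor in $N$. So (S) gives a contradiction to Claim~\ref{cl:ext}.

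\begin{claim}\label{cl:common}
For each $c$, at least $n/(3r)$ vertices of $V_c$ are adjacent to all of $B\setminus V_c$.
\end{claim}

Let $A_i$ be the set of vertices of $V_i\setminus B$ with an inner neighbor in $B$. If $|A_i|\ge\eta n$, then Claim~\ref{cl:tree} gives in $F[V_i]$ the configuration excluded by Lemma~\ref{lem:G}(c). It is witnessed by at most $c_0$ vertices, so the witness contains a member of $\mathcal N$, contrary to Claim~\ref{cl:N}. Hence $|A_i|<\eta n$.

Also $K_{d+1,\Delta+2}\in\mathcal N$ and $|B|=O(1)$, so only $O(1)$ vertices have more than $d$ inner neighbors in $B$. The in-degrees of the vertices of $B$ therefore sum to at most $rd\eta n+O(1)=n/(4r)+O(1)$. By (S), at most $n/(4r)+o(n)$ missing crossing pairs meet $B$. The claim follows.

\begin{claim}
The graph $F$ is admissible.
\end{claim}

Otherwise take a non-admissible subgraph $F'$ as in Lemma~\ref{lem:local}. Identify it with an induced subgraph of $U_0$. In form (a), use an odd cycle component. In forms (b) and (c), use one copy of $U^*$ for each part that $F'$ meets. If $F'$ has a crossing edge, use the two joined copies and send its ends to their vertices $o$. If not, use the other copies.

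Color $F'$ according to its parts. If a copy of $U^*$ is used for part $i$, color its remaining vertices by sign with two colors different from $i$. Give the guards of each vertex of $F'$ the $r-1$ colors other than its own. Complete the coloring of $U$ with no further monochromatic edge, coloring $U_1$ by sign. By (M3), this is a plain coloring.

Let $Y$ consist of $F'$ and its guards, and embed the guards as in Claim~\ref{cl:N}. A vertex outside $Y$ has no neighbor of its own color. So Claim~\ref{cl:common} gives a contradiction to Claim~\ref{cl:ext}, which proves the claim.

\medskip
Finally, apply Lemma~\ref{lem:count} with $x=gk-1$. The graph $F$ contains $g\Gamma$ with fewer than $gk$ edges deleted. Some copy of $\Gamma$ loses fewer than $k$ edges, and by Lemma~\ref{lem:cover} it still contains $H$. This contradiction proves Lemma~\ref{lem:upper} and Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:pos}}

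Now let $H$ be as in Theorem~\ref{thm:pos}, and put $r=\chi(H)-1\ge2$ and $k=e(H)$. We first note that
\begin{equation}\label{eq:step}
\ex(n,H)-\ex(n-1,H)\ge(1-1/r-o(1))n.
\end{equation}
Indeed, by Lemma~\ref{lem:stab}, an extremal graph of order $n-1$ has $v(H)$ vertices with $(1-1/r-o(1))n$ common neighbors. Join a new vertex to these neighbors. In any copy of $H$, the new vertex could be replaced by an unused one of the $v(H)$ vertices, so no copy arises.

Put $\psi(n)=\phi(n,H)-\ex(n,H)\ge0$.

\begin{claim}\label{cl:descent}
There is $n_0$ such that the following holds for $n>n_0$. If a graph $G$ of order $n$ attains $\phi(n,H)$ and contains $H$, then $\psi(n-1)\ge\psi(n)+1$.
\end{claim}

The theorem follows from this claim. If $\psi(n-1)\ge1$, then every graph attaining $\phi(n-1,H)$ contains $H$, so the claim can be iterated. It gives $n-n_0\le\psi(n_0)\le\binom{n_0}2$. For larger $n$, every graph attaining $\phi(n,H)$ is therefore $H$-free, and hence extremal.

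Suppose that the claim fails for graphs $G$ of arbitrarily large order $n$. Then $\psi(n)\ge\psi(n-1)$. As in~\cite[Section 4]{HQL}, we delete copies of $H$ together with a vertex on them. If a vertex $u$ lies in $j$ edge-disjoint copies, then $\delta(H)=2$ gives $\phi(n,H)\le j+(\deg u-2j)+\phi(n-1,H)$. By~(\ref{eq:step}),
\begin{equation}\label{eq:load}
\deg u-j\ge(1-1/r-o(1))n.
\end{equation}
Taking $j=0$, we see that Lemma~\ref{lem:stab} and (S) apply to a maximum $r$-cut $V_1,\dots,V_r$ of $G$.

Put $\varepsilon=1/(100r\,v(H))$, and call a vertex {\it good} if its in-degree is at most $\varepsilon n$. All but $o(n)$ vertices are good. By~(\ref{eq:load}), a good vertex lies in at most $2\varepsilon n$ edge-disjoint copies of $H$. Say that a vertex {\it sees} a part if it has more than $\varepsilon n$ neighbors there. Every vertex sees all other parts, and it sees its own exactly when it is not good.

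We find a copy $H'$ of $H$ with a vertex $v$ of degree two whose neighbors $u,u'$ are good, and such that some part contains neither $u$ nor $u'$. Start with any copy. Let $v_1v_2v_3v_4$ be its path from the hypothesis, and let $x,x'$ be the other neighbors of $v_1,v_4$, where possibly $x=x'$. All replacement vertices below are chosen outside the copy, using (S).

\medskip
\noindent{\bf Case 1.} There are $i\ne j$ such that $x$ sees $V_i$ and $x'$ sees $V_j$.

Replace $v_1$ and $v_4$ by good neighbors of $x$ in $V_i$ and of $x'$ in $V_j$. Complete the path with good vertices $v_2\in V_j$ and $v_3\in V_i$. Take $v=v_2$.

\medskip
\noindent{\bf Case 2.} There are no such $i,j$.

Then $r=2$, and $x,x'$ are good and lie in one part, say $V_1$. If $v_2$ sees $V_1$, replace $v_3$ by a good neighbor of $v_2$ in $V_1$, replace $v_4$ by a common neighbor of $v_3$ and $x'$, and take $v=v_4$. Otherwise $v_2$ is a good vertex of $V_1$, and we take $v=v_1$.

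\medskip
Obtain $G'$ from $G$ by deleting the $k-2$ edges of $H'-v$, and take a maximum family of edge-disjoint copies of $H$ in $G'$. It uses at most $4\varepsilon v(H)n=n/(25r)$ edges at $u$ or $u'$. By (S), these two vertices have at least $n/(2r)$ common neighbors. So some common neighbor outside $H'$ has both its edges to $u,u'$ unused. With $H'-v$, it gives one more edge-disjoint copy of $H$ in $G$. Thus $\nu_H(G')\le\nu_H(G)-1$, and
$$\phi(G',H)\ge\phi(G,H)-(k-2)+(k-1)>\phi(n,H).$$
This contradiction proves Claim~\ref{cl:descent} and Theorem~\ref{thm:pos}. \qed

\end{document}
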